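\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak g}
\newcommand{\A}{\mathsf A}
\newcommand{\Ct}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\Q}{\mathsf Q}
\newcommand{\la}{\lambda}
\newcommand{\hf}{\frac12}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\ainf}{a_\infty}
\newcommand{\cinf}{c_\infty}
\newcommand{\dinf}{d_\infty}
\newcommand{\ohgl}{\widehat{\mathfrak{gl}}_\infty}
\newcommand{\no}{\text{:}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bloch-Okounkov functions of negative levels]
{A short derivation of the Bloch-Okounkov functions of negative levels}
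\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Taylor and Wang evaluated Bloch-Okounkov correlation functions
and $q$-dimensions for modules of negative level over $\ohgl$ and its
classical subalgebras. We give a short derivation, by differentiating
the logarithm of a product over oscillators. It yields the $n$-point
functions for every $n$, and one operator identity turns the cases
$n=1,2$ into their $q$-hypergeometric formulas. Their formula for passing
from level $-1$ to level $-l$ is false as printed, and we prove a
corrected version.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The $n$-point function of Bloch and Okounkov \cite{BO} is the graded
trace of a product of commuting elements $\A(t_1),\dots,\A(t_n)$ of
$\ohgl$ on a module of level one. The same trace makes sense on other
modules with finite-dimensional graded pieces, and for $n=0$ it is the
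$q$-dimension. Higher positive levels were taken up in \cite{CW,TW}.
Cheng, Taylor and Wang \cite{CTW} then turned to the modules of negative
level that occur in Fock spaces of bosonic ghosts. Their main result is
the evaluation of these traces, and it has three parts.
\begin{itemize}
\item[(A)] The $q$-dimensions of level $-1$ are obtained by expanding the
reciprocal of a theta function \cite[Theorem 2.1, Proposition 2.3]{CTW}.
\item[(B)] The $1$-point and $2$-point functions of level $-1$, and the
$1$-point function of level $-\hf$, are written as $q$-hypergeometric
series \cite[Theorems 2.2--2.4, 3.1]{CTW}. The case of general $n$ is
left open.
\item[(C)] The other levels are reduced to these by Howe duality and an
alternating sum over a Weyl group \cite[Theorems 2.5, 2.7]{CTW}, with
analogues in types $C$ and $D$.
\end{itemize}

\subsection{}
Our aim is a short proof of this evaluation, valid for all $n$. Most of
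the work in \cite{CTW} goes into (B). There the creation operators in a
basis vector are sorted by degree, and one follows the $i$th and the
$j$th of them. Sorting couples the operators, and the resulting multiple
series go through some twenty rearrangements. We record instead how often
each creation operator occurs. These multiplicities are independent, so
the trace of $q^{L_0}\exp\sum_i s_i\A(t_i)$ is a product, and the
derivatives of its logarithm are found by summing a geometric series.
This treats all $n$, all the levels and all three types at once
(Theorems~\ref{th:A}, \ref{th:C} and \ref{th:D}). At negative level it
uses no $q$-hypergeometric identity. The $q$-binomial theorem enters only
when we put the answer into the form (B).

Part (C) cannot be proved as printed, because \cite[Theorem 2.5]{CTW}
fails already for the $1$-point function of the vacuum module of level
$-2$. The variables $t_i$ must be distributed among the tensor factors,
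whereas that formula repeats all of them in each factor
(Remark~\ref{rem:false}). We prove the corrected statement, for the same
modules and all $n$. Smaller corrections are noted where they arise.

The tools have been used before. The product formula for the full
character of level $-1$, and its logarithm, appear in
\cite[Section 3.1]{AFMO}. Passing to the logarithm is the usual method of
cumulants; see \cite{vI} for its application to multiplicities of parts of
partitions, and \cite{HM} for other traces on bosonic Fock spaces. At
level one, Fourier coefficients are computed one oscillator at a time in
\cite{BM}. The identity in (A) is classical and is commonly proved by
partial fractions (cf.\ \cite{An}). We derive it from two symmetries and
a recurrence, which is Dyson's method for the rank and the crank
\cite{D1,D2} (also see \cite{BG}). The use of Howe duality and the Weyl
character formula follows \cite{CW,TW,CTW}. Like \cite{CTW}, we quote the
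dualities from \cite{KR,W}; they identify the multiplicity spaces on
which we compute. No result of \cite{CTW} is used in the proofs.

\subsection{}
Section~\ref{sec:a} contains the method and its application to $\ohgl$.
The conversion to $q$-hypergeometric series is in
Section~\ref{sec:hyper}, and the general formulas do not depend on it.
Sections~\ref{sec:c} and \ref{sec:d} deal with types $C$ and $D$.

\subsection{Notations}
Traces are formal power series in $q^{\hf}$, with coefficients rational in
the $t_i^{\hf}$ and Laurent polynomial in the other variables. The indices
$r,r'$ run over $\hf,\frac32,\dots$ unless stated otherwise. We put
$(a)_k=\prod_{0\le i<k}(1-aq^i)$ for $0\le k\le\infty$, and
$\xi(t)=1/(t^{-\hf}-t^{\hf})$. Thus
\begin{equation}\label{xi}
\xi(t^{-1})=-\xi(t),\qquad \xi(q^kt)=\sum_r(q^kt)^r\quad(k>0).
\end{equation}
Let $\bt=(t_1,\dots,t_n)$. For $I\subset\{1,\dots,n\}$, let
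$t_I=\prod_{i\in I}t_i$ and let $\bt|_I$ be the list $(t_i)_{i\in I}$.
A sum over $\pi$ runs over the partitions of the set $\{1,\dots,n\}$ into
nonempty blocks; for $n=0$ there is one, with no blocks. We set $0^0=1$.

Weights are written in an orthonormal basis
$\varepsilon_1,\dots,\varepsilon_l$, and $[\bz^\mu]$ takes the coefficient
of $\bz^\mu=z_1^{\mu_1}\cdots z_l^{\mu_l}$. The $a$th coordinates of
$\rho$, $\rho_B$, $\rho_C$ are $l-a$, $l-a+\hf$, $l-a+1$. Statements of
\cite{CTW} are numbered as in its arXiv version.

\section{Correlation functions and $q$-dimensions for $\ainf$}
\label{sec:a}

\subsection{Two preliminary identities}
Define $Z$ and $\Q_k$ by
$$
Z(x,y)=\frac1{(xq^{\hf})_\infty(yq^{\hf})_\infty},\qquad
Z(z,z^{-1})=\sum_{k\in\Z}\Q_kz^k .
$$

\begin{thm}\label{th:Q}
For $k\in\Z$,
$$
\Q_k=\frac1{(q)_\infty^2}\sum_{m\ge0}(-1)^mq^{\hf m(m+1)+|k|(m+\hf)} .
$$
Equivalently,
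\begin{equation}\label{theta}
\frac1{(u)_\infty(u^{-1}q)_\infty}
=\frac1{(q)_\infty^2}\sum_{m\in\Z}\frac{(-1)^mq^{\hf m(m+1)}}{1-uq^m},
\end{equation}
where $1/(1-uq^m)$ is expanded in $u$ for $m\ge0$ and in $u^{-1}$ for $m<0$.
\end{thm}

\begin{proof}
Let $a_k\in\Z[[q]]$ be the coefficient of $u^k$ on the left of
\eqref{theta}. Then $\Q_k=q^{k/2}a_k$, and the symmetry $\Q_{-k}=\Q_k$
says that $a_{-k}=q^ka_k$. Write
$1/\big((uq)_\infty(u^{-1}q)_\infty\big)=\sum_jc_ju^j$. Then $c_{-j}=c_j$,
and division by $1-u$ gives $a_k=\sum_{j\le k}c_j$. Hence
$$
a_k+q^{k+1}a_{k+1}=a_k+a_{-k-1}
=\sum_{j\le k}c_j+\sum_{j>k}c_j=\frac1{(q)_\infty^2}.
$$
Iterating, we get $a_k=(q)_\infty^{-2}\sum_{m\ge0}(-1)^mq^{\hf m(m+1)+km}$
for $k\ge0$. This proves the first formula and matches the terms $m\ge0$
of \eqref{theta}. After $m\mapsto-1-m$, the remaining terms are
$\sum_{k>0}q^ka_ku^{-k}$, as required.
\end{proof}

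Now let $\F$ be the tensor product of a polynomial algebra and an exterior
algebra. Put $\eta_v=1$ for a generator $v$ of the first and $\eta_v=-1$
for a generator of the second. Let $N_v$ multiply each monomial by its
exponent of $v$. Give $v$ a weight $w_v$, a monomial of positive degree in
$q^{\hf}$, with finitely many generators in each degree. Set
$g=\prod_vw_v^{N_v}$.

\begin{lem}\label{lem:key}
Let $X_i=b_i+\sum_vb_{iv}N_v$ for $1\le i\le n$, with scalars $b_i,b_{iv}$
independent of $q$. Then
$$
\tr_\F(gX_1\cdots X_n)=\tr_\F(g)\sum_\pi\prod_{I\in\pi}K_I,\qquad
K_I=b_I+\sum_v\sum_{k\ge1}\eta_v^{k+1}k^{|I|-1}w_v^k\prod_{i\in I}b_{iv},
$$
where $b_{\{i\}}=b_i$, and $b_I=0$ for $|I|>1$.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_n$ be formal variables. Summing over the exponent of each
generator separately, we find
$$
\tr_\F\big(g\,e^{\sum_is_iX_i}\big)
=e^{\sum_is_ib_i}\prod_v\big(1-\eta_vw_ve^{\sum_is_ib_{iv}}\big)^{-\eta_v}
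=e^f,
$$
where
$$
f=\sum_is_ib_i+\sum_v\sum_{k\ge1}\frac{\eta_v^{k+1}w_v^k}{k}\,
e^{k\sum_is_ib_{iv}} .
$$
Put $\partial_I=\prod_{i\in I}\partial/\partial s_i$. We have
$\partial_{\{1,\dots,n\}}e^f=e^f\sum_\pi\prod_{I\in\pi}\partial_If$,
because each new derivative either falls on $e^f$ and opens a block, or
joins an existing block. At $s=0$ we have $\partial_If=K_I$.
\end{proof}

\subsection{Lie algebra $\ainf$ and its Fock spaces}
Consider the $\Z\times\Z$ matrices with finitely many nonzero diagonals.
The Lie algebra $\ainf=\ohgl$ is their extension by a central element $C$,
with cocycle $\tr([J,X]Y)$, where $J=\sum_{j\le0}E_{jj}$. The
Bloch-Okounkov operator is
$$
\A(t)=\sum_{k\in\Z}t^{k-\hf}E_{kk}-\xi(t)C .
$$
Take $l$ pairs of bosonic ghosts, with
$[\gamma^{+,a}_r,\gamma^{-,b}_{r'}]=\delta_{ab}\delta_{r+r',0}$ for
$r,r'\in\hf+\Z$. Their Fock space $\F^{-l}=(\F^{-1})^{\otimes l}$ is the
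polynomial algebra on the $\gamma^{\pm,a}_{-r}$ with $r>0$. It is graded
by $L_0$, with $\gamma^{\pm,a}_{-r}$ in degree $r$. The formulas
$$
E_{ij}=-\sum_a\no\gamma^{+,a}_{\hf-i}\gamma^{-,a}_{j-\hf}\no,\qquad C=-l,
\qquad e_{ab}=-\sum_{r\in\hf+\Z}\no\gamma^{+,a}_{-r}\gamma^{-,b}_r\no
$$
define commuting actions of $\ainf$ and $\mathfrak{gl}(l)$. If
$N^{\pm,a}_r$ counts the factors $\gamma^{\pm,a}_{-r}$, then
\begin{equation}\label{number}
\A(t)=\sum_{a=1}^l\Big(\xi(t)+\sum_r(t^rN_r^{+,a}-t^{-r}N_r^{-,a})\Big),
\qquad e_{aa}=\sum_r(N_r^{+,a}-N_r^{-,a}).
\end{equation}
We abbreviate $z_1^{e_{11}}\cdots z_l^{e_{ll}}$ to $\bz^e$. Our sign for
$e_{aa}$ is that of \cite[Section 2.6]{CTW}, which is opposite to that of
\cite[Section 2.3]{CTW}.

\subsection{The generalized $n$-point $\ainf$-function of level $-1$}
On $\F^{-1}$ put $A=\sum_rN_r^+$ and $B=\sum_rN_r^-$, and define
$$
G(\bt)=\tr_{\F^{-1}}\big(q^{L_0}x^Ay^B\A(t_1)\cdots\A(t_n)\big).
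$$
At $(x,y)=(z,z^{-1})$, the coefficient of $z^m$ is the $n$-point function
$\mathfrak A^{(m)}_{-1}(q;\bt)$ of the $m$-eigenspace $\F^{-1}_{(m)}$ of
$e_{11}$.

\begin{thm}\label{th:G}
For every $n\ge0$ we have $G(\bt)=Z(x,y)\sum_\pi\prod_{I\in\pi}K_I(x,y)$,
where
$$
K_I(x,y)=\sum_{k\ge0}k^{|I|-1}x^k\xi(q^kt_I)
+\sum_{k<0}k^{|I|-1}y^{-k}\xi(q^kt_I).
$$
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:key} with $b_i=\xi(t_i)$. The pair $(w_v,b_{iv})$ is
$(xq^r,t_i^r)$ for $v=\gamma^+_{-r}$ and $(yq^r,-t_i^{-r})$ for
$v=\gamma^-_{-r}$. Fix $k\ge1$ and sum over $r$ by \eqref{xi}. The two
families contribute $k^{|I|-1}x^k\xi(q^kt_I)$ and
$(-k)^{|I|-1}y^k\xi(q^{-k}t_I)$. The term $k=0$ is $b_I$.
\end{proof}

\subsection{The $1$-point and $2$-point functions as $q$-hypergeometric series}
\label{sec:hyper}
We use the notation
$$
{}_p\Phi_s(a_1,\dots,a_p;b_1,\dots,b_s;z)=\sum_{k\ge0}
\frac{(a_1)_k\cdots(a_p)_k}{(b_1)_k\cdots(b_s)_k(q)_k}
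\big((-1)^kq^{\binom k2}\big)^{1+s-p}z^k
$$
and the $q$-binomial theorem with its limiting case \cite[Section 1.3]{GR}:
\begin{equation}\label{binom}
\frac{(az)_\infty}{(z)_\infty}=\sum_{k\ge0}\frac{(a)_k}{(q)_k}z^k,\qquad
(z)_\infty=\sum_{k\ge0}\frac{(-z)^kq^{\binom k2}}{(q)_k}.
\end{equation}
Put $\nu(u)=u/(1-u)$ and
$$
\omega(x;t)=\sum_rt^r\nu(xq^r),\qquad
\omega(x;t_1,t_2)=\sum_{r\ge r'}t_1^rt_2^{r'}\nu(xq^r)\nu(xq^{r'}).
$$

\begin{lem}\label{lem:hyper}
With $u=xq^{\hf}$, we have
\begin{align}
\omega(x;t)&=t^{\hf}(u)_\infty\sum_{j\ge0}\sum_{k\ge1}
\frac{u^{j+k}}{(q)_j(tq^{j+1})_k}\label{h0}\\
&=\frac{t^{\hf}u\,(qtu)_\infty}{(1-u)(qt)_\infty}\,
{}_2\Phi_2(u,u;qu,qtu;q^2t),\label{h1}\\
\omega(x;t_1,t_2)&=\frac{(t_1t_2)^{\hf}u^2(qt_1u)_\infty}{(1-u)^2(qt_1)_\infty}
\sum_{j\ge0}\frac{(u)_j^3(-q^3t_1t_2)^jq^{\binom j2}}{(q)_j(qu)_j^2(qt_1u)_j}
\label{h2}\\
&\qquad\times
{}_3\Phi_2(t_2^{-1},q^ju,q^ju;q^{j+1}u,q^{j+1}t_1u;q^2t_1t_2).\notag
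\end{align}
\end{lem}

\begin{proof}
Let $T$ act on power series in $u$ by $Tu^k=q^ku^k$, and let functions of
$u$ act by multiplication. Put $R_t=(1-tT)^{-1}\nu$. By the geometric
series,
$$
\omega(x;t)=t^{\hf}R_t1,\qquad
\omega(x;t_1,t_2)=(t_1t_2)^{\hf}R_{t_1t_2}R_{t_1}1 .
$$
Since $Tu=quT$, the operator $1-u-tT$ factors in two ways:
$$
(qu)_\infty^{-1}(1-tT)(u)_\infty=1-u-tT=(tT)_\infty(1-u)(qtT)_\infty^{-1}.
$$
Invert both factorizations and multiply by $u$ on the right. This gives
\begin{equation}\label{conj}
R_t=(u)_\infty\,(qtT)_\infty\;\nu\;(qtT)_\infty^{-1}\,(u)_\infty^{-1}.
\end{equation}
All three formulas are expansions of \eqref{conj}. Inserting
$(u)_\infty^{-1}=\sum_ju^j/(q)_j$ and $\nu=\sum_{k\ge1}u^k$ gives
\eqref{h0}. By \eqref{binom}, the three rightmost factors send $1$ to
$$
h_t=\frac{\nu}{(qt)_\infty}\sum_{j\ge0}\frac{(qt)_j}{(q)_j}u^j
=\frac{\nu\cdot(qtu)_\infty}{(qt)_\infty(u)_\infty},
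$$
and directly from the definitions,
\begin{equation}\label{shift}
\nu(q^ku)=\frac{q^k(u)_k}{(qu)_k}\,\nu(u),\qquad
h_t(q^ku)=\frac{q^k(u)_k^2}{(qu)_k(qtu)_k}\,h_t(u).
\end{equation}
Now \eqref{conj} gives
$$
R_t1=(u)_\infty(qtT)_\infty h_t,\qquad
R_{t_1t_2}R_{t_1}1=(u)_\infty(qt_1t_2T)_\infty\;\nu\;
\frac{(qt_1T)_\infty}{(qt_1t_2T)_\infty}\,h_{t_1}.
$$
Expand in powers of $T$ by \eqref{binom}. By \eqref{shift}, the first
expression gives \eqref{h1}. The second becomes
$$
(u)_\infty\sum_{j,m\ge0}\frac{(-qt_1t_2)^jq^{\binom j2}}{(q)_j}\,
\frac{(t_2^{-1})_m(qt_1t_2)^m}{(q)_m}\,\nu(q^ju)\,h_{t_1}(q^{j+m}u),
$$
which gives \eqref{h2} by \eqref{shift} and $(a)_{j+m}=(a)_j(q^ja)_m$.
\end{proof}

Conjugations like \eqref{conj} are familiar from the theory of the quantum
dilogarithm \cite{FK}. Formula \eqref{h1} is also a case of Jackson's
transformation \cite[(1.5.4)]{GR}.

\begin{thm}\label{th:B}
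With the series of Lemma~\ref{lem:hyper}, we have
\begin{align*}
\frac{G(t)}{Z(x,y)}&=\xi(t)+\omega(x;t)-\omega(y;t^{-1}),\\
\frac{G(t_1,t_2)}{Z(x,y)}&=\xi(t_1)\xi(t_2)+\omega(x;t_1t_2)
+\omega(y;t_1^{-1}t_2^{-1})+S(t_1,t_2)+S(t_2,t_1),
\end{align*}
where
\begin{align*}
S(t_1,t_2)&=\omega(x;t_1,t_2)+\omega(y;t_1^{-1},t_2^{-1})
-\omega(x;t_1)\omega(y;t_2^{-1})\\
&\qquad+\xi(t_1)\big(\omega(x;t_2)-\omega(y;t_2^{-1})\big).
\end{align*}
Moreover,
$\mathfrak A^{(0)}_{-1}(q;t)=\xi(t)\,{}_2\Phi_1(0,0;q;q)+U(t)-U(t^{-1})$,
where
$$
U(t)=t^{\hf}\sum_{j\ge0}\frac{q^j}{(q)_j^2}
\big({}_3\Phi_2(0,0,q;tq^{j+1},q^{j+1};q)-1\big).
$$
\end{thm}

\begin{proof}
By Theorem~\ref{th:G} the two quotients are $K_{\{1\}}$ and
$K_{\{1\}}K_{\{2\}}+K_{\{1,2\}}$. The first formula follows from
\eqref{xi}. Since $\sum_{k\ge1}kw^k=\nu(w)+\nu(w)^2$, the part of
$K_{\{1,2\}}$ involving $x$ is
$\omega(x;t_1t_2)+\sum_r(t_1t_2)^r\nu(xq^r)^2$. Also
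$$
\omega(x;t_1)\omega(x;t_2)+\sum_r(t_1t_2)^r\nu(xq^r)^2
=\omega(x;t_1,t_2)+\omega(x;t_2,t_1),
$$
as both sides count the diagonal $r=r'$ twice. The same holds for $y$,
with the $t_i$ inverted. This proves the second formula.

For the last, take the constant term of $G(t)$ at $(x,y)=(z,z^{-1})$,
where $Z=1/\big((u)_\infty(u^{-1}q)_\infty\big)$. The constant term of
$u^k/(u^{-1}q)_\infty$ is $q^k/(q)_k$. So $Z$ contributes
$\sum_kq^k/(q)_k^2={}_2\Phi_1(0,0;q;q)$, and $Z\omega(z;t)$ contributes
$U(t)$ by \eqref{h0}. The remaining term follows by $z\mapsto z^{-1}$.
\end{proof}

\begin{rem}
These are Theorems 2.3, 2.4 and 2.2 of \cite{CTW}. In the notation used
there, $\Omega(x,y,t)=Z\omega(x;t)$ and
$\Gamma(x,y,t_1,t_2)=Z\big(\omega(x;t_1,t_2)+\omega(x;t_2,t_1)\big)$. The
product $\Omega(x,y,t_1^{-1})\Omega(y,x,t_2)$ in \cite[Theorem 2.4]{CTW} is
a misprint for $\Omega(y,x,t_1^{-1})\Omega(x,y,t_2)$.
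\end{rem}

\subsection{The $n$-point $\ainf$-functions and $q$-dimensions of level $-l$}
For integers $\la_1\ge\dots\ge\la_l$, let $\Lambda(\la)$ be the weight with
$E_{ii}\mapsto\max(\la_i,0)$ and
$E_{1-i,1-i}\mapsto\min(\la_{l+1-i},0)$ for $1\le i\le l$, and zero on the
other $E_{ii}$. Write $L(\ainf;\Lambda,k)$ for the irreducible module of
highest weight $\Lambda$ on which $C=k$.

\begin{prop}[{\cite{KR}, \cite[Theorem 5.1]{W}}]\label{dualA}
As a $(GL(l),\ainf)$-module,
$$
\F^{-l}\cong\bigoplus_{\la_1\ge\dots\ge\la_l}
V_\la(GL(l))\otimes L(\ainf;\Lambda(\la),-l).
$$
\end{prop}

The $n$-point function $\mathfrak A^\la_{-l}(q;\bt)$ is the trace of
$q^{L_0}\A(t_1)\cdots\A(t_n)$ on $L(\ainf;\Lambda(\la),-l)$, with the
grading inherited from $\F^{-l}$.

We recall how such a trace is extracted. Let $\G$ be a classical Lie
algebra, with Weyl group $W$ and Weyl vector $\rho_\G$, and put
$\Delta=\sum_{\sigma\in W}(-1)^{\ell(\sigma)}\bz^{\sigma\rho_\G-\rho_\G}$.
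Weyl's formula \cite{FH} states that
$\Delta\operatorname{ch}V_\mu=\sum_\sigma(-1)^{\ell(\sigma)}
\bz^{\sigma(\mu+\rho_\G)-\rho_\G}$. The only dominant exponent on the right
is $\mu$. So if $\F=\bigoplus_\mu V_\mu\otimes M_\mu$ and $X$ acts through
the factors $M_\mu$, then
\begin{equation}\label{weyl}
\tr_{M_\la}X=[\bz^\la]\;\Delta\cdot\tr_\F(\bz^eX).
\end{equation}
For $\mathfrak{gl}(l)$ we have $W=S_l$ and may take $\rho_\G=\rho$. For any
$\mu\in\Z^l$, dominant or not, put
$$
\Q^\mu=[\bz^\mu]\;\Delta\prod_{a=1}^lZ(z_a,z_a^{-1})
=\det\big(\Q_{\mu_a-a+b}\big)_{a,b=1}^l .
$$
The entries are given by Theorem~\ref{th:Q}.

\begin{thm}\label{th:A}
The $q$-dimension of $L(\ainf;\Lambda(\la),-l)$ is $\Q^\la$. For every
$n\ge0$,
\begin{equation}\label{closed}
\mathfrak A^\la_{-l}(q;\bt)=\sum_{\pi=\{I_1,\dots,I_p\}}\;
\sum_{\substack{k_1,\dots,k_p\in\Z\\1\le a_1,\dots,a_p\le l}}
\Q^{\la-\sum_jk_j\varepsilon_{a_j}}
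\prod_{j=1}^pk_j^{|I_j|-1}\xi(q^{k_j}t_{I_j}).
\end{equation}
In terms of the functions of level $-1$,
\begin{equation}\label{reduce}
\mathfrak A^\la_{-l}(q;\bt)=\sum_{\sigma\in S_l}(-1)^{\ell(\sigma)}
\sum_{J_1\sqcup\dots\sqcup J_l=\{1,\dots,n\}}\;\prod_{a=1}^l
\mathfrak A^{(m_a)}_{-1}(q;\bt|_{J_a}),
\end{equation}
where $m_a=(\la+\rho-\sigma\rho,\varepsilon_a)$ and the $J_a$ may be empty.
\end{thm}

\begin{proof}
In Lemma~\ref{lem:key} the contributions of the $l$ tensor factors to
$K_I$ add up. Each was computed in Theorem~\ref{th:G}, so the trace of
$\bz^eq^{L_0}\A(t_1)\cdots\A(t_n)$ on $\F^{-l}$ is
$$
\prod_{a=1}^lZ(z_a,z_a^{-1})\cdot\sum_\pi\prod_{I\in\pi}
\Big(\sum_{a=1}^l\sum_{k\in\Z}k^{|I|-1}z_a^k\,\xi(q^kt_I)\Big).
$$
Applying \eqref{weyl} turns each monomial $\bz^\mu$ in the sum over $\pi$
into $\Q^{\la-\mu}$. This proves \eqref{closed}, and $n=0$ gives the
$q$-dimension.

Alternatively, expand $\A(t_1)\cdots\A(t_n)$ by \eqref{number}, and let
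$J_a$ be the set of $i$ for which the $a$th summand is chosen. The same
trace becomes
$\sum_{J_1,\dots,J_l}\prod_a\sum_mz_a^m\mathfrak A^{(m)}_{-1}(q;\bt|_{J_a})$,
and \eqref{weyl} gives \eqref{reduce}.
\end{proof}

For example, $\mathfrak A^{(m)}_{-1}(q;t)=\sum_{k\in\Z}\Q_{m-k}\,\xi(q^kt)$.

\begin{rem}\label{rem:false}
In \cite[Theorem 2.5]{CTW} the inner sum of \eqref{reduce} is replaced by
$\prod_a\mathfrak A^{(m_a)}_{-1}(q;\bt)$. The two agree if $n=0$ or $l=1$.
For $l=2$, $n=1$ and $\la=(0,0)$, the printed formula is
$(\mathfrak A^{(0)}_{-1})^2-\mathfrak A^{(1)}_{-1}\mathfrak A^{(-1)}_{-1}$,
whose constant term in $q$ is $\xi(t)^2$. The true constant term is the
eigenvalue of $\A(t)$ on the vacuum, which is $2\xi(t)$. Traces do factor
for the operator $\A(t)^{\otimes l}$, used at positive level in
\cite[Section 4]{BM}, but an element of $\ainf$ acts on a tensor product as
a sum.
\end{rem}

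\begin{rem}
For $0<|q|<1$ the $\Q_k$ are bounded, so \eqref{closed} converges to a
meromorphic function of the $t_i^{\hf}$. Take $l=1$ and replace $t_1$ by
$qt_1$. In the block $I$ containing $1$, replace $k$ by $k-1$ and use
$(k-1)^{|I|-1}=\sum_{J\subset I\setminus\{1\}}(-1)^{|J|}k^{|I\setminus J|-1}$.
We obtain the $q$-difference equation
$$
\mathfrak A^{(m)}_{-1}(q;qt_1,t_2,\dots,t_n)=
\sum_{J\sqcup J'=\{2,\dots,n\}}(-1)^{|J|}\,
\mathfrak A^{(m+1)}_{-1}(q;t_1t_J,\bt|_{J'}).
$$
For $m=0$ this corrects \cite[Theorem 2.6]{CTW}, where the right side has
$-\mathfrak A^{(0)}_{-1}$ in place of $\mathfrak A^{(1)}_{-1}$.
\end{rem}

\section{Correlation functions and $q$-dimensions for $\cinf$}
\label{sec:c}

\subsection{Lie algebra $\cinf$ and its Fock spaces}\label{sec:fock}
The subalgebra $\cinf\subset\ainf$ is spanned by $C$ and the matrices with
$a_{ij}=-(-1)^{i+j}a_{1-j,1-i}$. It contains
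$H_r=E_{r+\hf,r+\hf}-E_{\hf-r,\hf-r}$ and
$$
\Ct(t)=\A(t)-\A(t^{-1})=\sum_r(t^r-t^{-r})H_r-2\xi(t)C .
$$
For a partition $\mu$, we now write $\Lambda(\mu)$ for the weight
$H_{i-\hf}\mapsto\mu_i$, and $\mu'$ for the conjugate partition.

Let $\F^l$ be the exterior algebra on generators $\psi^{\pm,a}_{-r}$,
$1\le a\le l$. Let $\F^{-\hf}$ be the polynomial algebra on generators
$\chi_{-r}$, let $\F^{\hf}$ be the exterior algebra on generators
$\phi_{-r}$, and let $\F^0=\mathbb C$. Every Fock space below has the form
$$
\F_{\eta,\delta}=\F^{-\eta l}\otimes\F^{-\delta/2},\qquad
\eta\in\{\pm1\},\quad\delta\in\{0,\pm1\}.
$$
We need only the diagonal part of the actions constructed in \cite{W}. The
level is $-\eta l-\delta/2$, and $H_r$ counts the generators of degree $r$
in a monomial. The operator $e_{aa}$ is given by \eqref{number} on
$\F^{-\eta l}$ and is zero on $\F^{-\delta/2}$.

\begin{prop}[{\cite[Theorems 4.3, 5.3, 6.2]{W}}]\label{dualC}
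Let $\delta\in\{0,1\}$ and $N=2l+\delta$. Then
\begin{align*}
\F_{1,\delta}&\cong\bigoplus_{\mu'_1+\mu'_2\le N}
V_\mu(O(N))\otimes L(\cinf;\Lambda(\mu),-N/2),\\
\F_{-1,1}&\cong\bigoplus_{\la'_1\le l}
V_\la(\mathfrak{osp}(1,2l))\otimes L(\cinf;\Lambda(\la'),l-\tfrac12).
\end{align*}
\end{prop}

Let $\G$ be $\mathfrak{so}(N)$ or $\mathfrak{osp}(1,2l)$ accordingly. For a
partition $\la$ with at most $l$ parts, let $M_\la$ be the multiplicity
space of the irreducible $\G$-module of highest weight $\la$. For
$\mathfrak{osp}(1,2l)$, and for $N=2l$ with $\la_l>0$, it is the
$\cinf$-module paired with $V_\la$. Otherwise it is the sum of the two
modules paired with $V_\la$ and $V_\la\otimes\det$. These are the spaces on
which the $\cinf$-functions of \cite{CTW} are defined.

The pair $(W,\rho_\G)$ is $(W(D_l),\rho)$ for $\mathfrak{so}(2l)$, and
$(W(B_l),\rho_B)$ in the other two cases. Formula \eqref{weyl} holds for
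$\mathfrak{osp}(1,2l)$ as well. Indeed, in Kac's character formula
\cite{K} the roots $2\varepsilon_a$ and $\varepsilon_a$ contribute
$(1-z_a^{-2})/(1+z_a^{-1})=1-z_a^{-1}$ to the denominator, which makes it
Weyl's formula of type $B_l$.

\subsection{The $n$-point $\cinf$-functions of levels $-l$, $-l-\hf$ and $l-\hf$}
Put $\Q_{1,k}=\Q_k$ and $\Q_{-1,k}=q^{k^2/2}/(q)_\infty$. Then
$\Q_{\eta,k}$ is the $q$-dimension of the $k$-eigenspace
$\F^{-\eta}_{(k)}$ of $e_{11}$; for $\eta=-1$ this is Jacobi's triple
product identity. So the coefficient of $\bz^\mu$ in
$\Delta\cdot\tr_{\F_{\eta,\delta}}(\bz^eq^{L_0})$ is
\begin{equation}\label{Qg}
\Q^\mu_{\eta,\delta}=(\delta q^{\hf})_\infty^{-\delta}
\sum_{\sigma\in W}(-1)^{\ell(\sigma)}\prod_{a=1}^l
\Q_{\eta,\,(\mu+\rho_\G-\sigma\rho_\G,\,\varepsilon_a)}.
\end{equation}
Let $P_k=\delta^{|k|+1}+\eta^{k+1}\sum_a(z_a^k+z_a^{-k})$. For
$\epsilon\in\{\pm1\}^I$, write $[\epsilon]=\prod_{i\in I}\epsilon_i$ and
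$t_I^\epsilon=\prod_{i\in I}t_i^{\epsilon_i}$. Set
\begin{equation}\label{Kg}
K_I^{\eta,\delta}=\hf\sum_{k\in\Z}k^{|I|-1}P_k
\sum_{\epsilon\in\{\pm1\}^I}[\epsilon]\,\xi(q^kt_I^\epsilon).
\end{equation}

\begin{thm}\label{th:C}
The $q$-dimension of $M_\la$ is $\Q^\la_{\eta,\delta}$. The $n$-point
function $\tr_{M_\la}q^{L_0}\Ct(t_1)\cdots\Ct(t_n)$ is obtained from
$\sum_\pi\prod_{I\in\pi}K_I^{\eta,\delta}$ by replacing each monomial
$\bz^\mu$ with $\Q^{\la-\mu}_{\eta,\delta}$. It also equals
\begin{equation}\label{reduceC}
\sum_{\sigma\in W}(-1)^{\ell(\sigma)}
\sum_{J_0\sqcup\dots\sqcup J_l=\{1,\dots,n\}}
\langle J_0\rangle_{\F^{-\delta/2}}
\prod_{a=1}^l\langle J_a\rangle_{\F^{-\eta}_{(m_a)}},
\end{equation}
where $m_a=(\la+\rho_\G-\sigma\rho_\G,\varepsilon_a)$ and
$\langle J\rangle_M=\tr_Mq^{L_0}\prod_{i\in J}\Ct(t_i)$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:key} to $g=\bz^eq^{L_0}$, with $b_i=P_0\xi(t_i)$ and
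with $b_{iv}=t_i^r-t_i^{-r}$ for $v$ of degree $r$. For the generators of
degree $r$ we have
$$
\sum_v\eta_v^{k+1}w_v^k=P_kq^{kr},\qquad
\prod_{i\in I}b_{iv}=\sum_\epsilon[\epsilon](t_I^\epsilon)^r .
$$
Summing over $r$ and $k\ge1$ gives twice the part $k>0$ of \eqref{Kg}. The
parts $k>0$ and $k<0$ are equal, by
$(k,\epsilon)\mapsto(-k,-\epsilon)$, and the term $k=0$ is $b_I$. Thus
$K_I=K_I^{\eta,\delta}$, and \eqref{weyl} gives the first two statements.
For \eqref{reduceC}, write each $\Ct(t_i)$ as a sum over the $l+1$ tensor
factors, expand the product, and apply \eqref{weyl}.
\end{proof}

For $l=0$ and $\delta=1$ we get all $n$-point functions of level $-\hf$. In
particular,
$$
\tr_{\F^{-1/2}}q^{L_0}\Ct(t)
=\frac{\xi(t)+\omega(1;t)-\omega(1;t^{-1})}{(q^{\hf})_\infty},
$$
which is \cite[Theorem 3.1]{CTW} by \eqref{h1}.

\begin{rem}
The $q$-dimensions \eqref{Qg} agree with
\cite[Theorems 3.4, 3.6, 3.8]{CTW}. Formula \eqref{reduceC} replaces
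\cite[Theorems 3.3, 3.5, 3.7]{CTW}, which repeat the variables in the way
described in Remark~\ref{rem:false}.
\end{rem}

\section{Correlation functions and $q$-dimensions for $\dinf$}
\label{sec:d}

\subsection{Lie algebra $\dinf$ and its Fock spaces}
The subalgebra $\dinf\subset\ainf$ is spanned by $C$ and the matrices with
$a_{ij}=-a_{1-j,1-i}$. It contains the $H_r$, and its Bloch-Okounkov
operator $\D(t)=\A(t)-\A(t^{-1})$ is the same element of $\ainf$ as
$\Ct(t)$. In the following actions, the diagonal part is as described in
Section~\ref{sec:fock}.

\begin{prop}[{\cite[Theorems 5.2, 6.1]{W}}]\label{dualD}
With sums over the partitions $\la$ having at most $l$ parts,
\begin{align*}
\F_{1,0}&\cong\bigoplus_\la V_\la(Sp(2l))\otimes L(\dinf;\Lambda(\la),-l),\\
\F_{1,-1}&\cong\bigoplus_\la V_\la(\mathfrak{osp}(1,2l))\otimes
L(\dinf;\Lambda(\la),-l+\tfrac12).
\end{align*}
\end{prop}

\subsection{The $n$-point $\dinf$-functions of levels $-l$ and $-l+\hf$}
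Take $\eta=1$ in \eqref{Qg} and \eqref{Kg}. Let $(W,\rho_\G)$ be
$(W(C_l),\rho_C)$ for $\delta=0$ and $(W(B_l),\rho_B)$ for $\delta=-1$.

\begin{thm}\label{th:D}
Let $\delta\in\{0,-1\}$. The $q$-dimension of
$L(\dinf;\Lambda(\la),-l-\delta/2)$ is $\Q^\la_{1,\delta}$. The trace of
$q^{L_0}\D(t_1)\cdots\D(t_n)$ on this module is obtained from
$\sum_\pi\prod_{I\in\pi}K_I^{1,\delta}$ by replacing each $\bz^\mu$ with
$\Q^{\la-\mu}_{1,\delta}$. It also equals \eqref{reduceC}.
\end{thm}

\begin{proof}
The proof of Theorem~\ref{th:C} computes the trace on $\F_{\eta,\delta}$
for all $\eta$ and $\delta$. Apply \eqref{weyl} to the decompositions in
Proposition~\ref{dualD}.
\end{proof}

\begin{rem}
At level $-1$ the $q$-dimensions are $\Q_k-\Q_{k+2}$, as found in
\cite{CTW}. The factors in \eqref{Qg} and \eqref{reduceC}, however, are
traces on the whole eigenspaces $\F^{-1}_{(k)}$. In
\cite[Theorems 4.1--4.4]{CTW} they are traces on irreducible
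$\dinf$-modules, and this also needs to be changed. For $l=1$ and
$\la=(k)$, Theorem 4.2 there would force the module with label $k+2$ to
have $q$-dimension zero.
\end{rem}

\end{document}
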